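# A short proof of the Julia set bounds for the spectrum of a self-similar graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krön proved that the reciprocal spectrum $\Sigma$ of the simple random walk on a symmetrically self-similar graph satisfies $\mathcal J\subset\Sigma\subset\mathcal J\cup\mathcal D$. Here $\mathcal J$ is the Julia set of a rational map $d$, and $\mathcal D$ is the backward orbit of an explicit finite set. We give a short proof of the full theorem. The set $\Sigma$ is infinite and is $d$-invariant up to finitely many points. Its set of accumulation points is therefore nonempty and exactly invariant, and Montel's theorem identifies it with $\mathcal J$. The proof needs no recurrence, no approximation by finite graphs, no analysis at the edge of the spectrum, and no bound on the degrees.

## 1. The theorem

### The graphs

Let $X$ be an infinite, connected, locally finite simple graph with vertex set $V$. For $A\subset V$, let $\partial A$ be the set of vertices outside $A$ that have a neighbour in $A$.

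Fix $F\subset V$. The components $C$ of $V\setminus F$ are called *cells*, and $\hat C$ is the subgraph spanned by $C\cup\partial C$. The *reduced graph* $X_F$ has vertex set $F$, two distinct vertices being adjacent when they lie in the boundary of a common cell. Following [K], $X$ is *symmetrically self-similar* if:

- **(F1)** No two vertices of $F$ are adjacent in $X$.
- **(F2)** The boundaries of two distinct cells share at most one vertex.
- **(F3)** There is an isomorphism $\psi:X\to X_F$.
- **(S)** The cells are finite, the pairs $(\hat C,\partial C)$ are all isomorphic, and the automorphisms of $(\hat C,\partial C)$ act doubly transitively on $\partial C$.

### The rational functions

Run the simple random walk $(Y_n)$ on $\hat C$. Fix $v\in\partial C$, and let $\tau$ be the hitting time of $\partial C\setminus\{v\}$. For $x\in C$ and $y\in C\cup\partial C$, put

$$d(z)=\sum_{n\ge0}\mathbb P_v(\tau=n)z^n,\qquad f(z)=\sum_{n\ge0}\mathbb P_v(Y_n=v,\ \tau>n)z^n,$$

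$$h(x,y|z)=\sum_{n\ge0}\mathbb P_x(Y_n=y,\ Y_0,\dots,Y_{n-1}\in C)z^n .$$

These are Krön's transition, return and inner transition functions. They are rational. By (S), $d$ and $f$ do not depend on $C$ or $v$, and there are only finitely many different functions $h$.

Let $E\subset\overline{\mathbb C}$ be the finite set of poles of $f$ and of the functions $h$. Let $\mathcal J$ be the Julia set of $d$, write $d^n$ for the $n$-th iterate, and put

$$\mathcal D=\bigcup_{n\ge0}d^{-n}(E),\qquad L=(\mathbb R\cup\{\infty\})\setminus(-1,1).$$

A point is *exceptional* if its grand orbit under $d$ is finite. We write $T'$ for the set of accumulation points of $T$ in $\overline{\mathbb C}$.

### The spectrum and the Green functions

The transition operator $P=(p(x,y))$ of the simple random walk on $X$ is a self-adjoint contraction on $\ell^2(V,\deg)$. Its *reciprocal spectrum* is

$$\Sigma=\text{the closure in }\overline{\mathbb C}\text{ of }\{z\in\mathbb C: I-zP\text{ is not invertible}\}\ \subset\ L .$$

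This is Krön's set $\{1/\lambda:\lambda\in\operatorname{spec}P\}$, except that $\infty=1/0$ is omitted when $0$ is an isolated point of $\operatorname{spec}P$. The theorem is false without this convention; see Section 4.

The *Green functions* $G(x,y|z)$ are the matrix entries of $(I-zP)^{-1}$. A point $z_0\in\overline{\mathbb C}$ is a *singularity* of a Green function if no holomorphic function near $z_0$ agrees with it off the real axis. In other words, the Green function cannot be continued to $z_0$ consistently from both half-planes. Let $\mathcal S$ be the set of all singularities of all Green functions.

**Theorem.** *Let $X$ be symmetrically self-similar.*

**(A)** *The Fatou set of $d$ is connected and is the basin of the superattracting fixed point $0$. In particular, $0$ is the only attracting fixed point. No point other than $0$ is exceptional.*

**(B)** *We have $\Sigma'=\mathcal D'=\mathcal J$ and*

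$$\mathcal J\ \subset\ \Sigma\ =\ \mathcal J\cup\mathcal S\ \subset\ \mathcal J\cup\mathcal D\ =\ \overline{\mathcal D}\ \subset\ L .$$

*Every point of $\Sigma\setminus\mathcal J$ is a pole of a Green function.*

**(C)** *In fact $\Sigma=\mathcal S$.*

By the last sentence of (B), the displayed chain also holds for any narrower notion of singularity that includes poles.

### Previous results

For graphs of bounded degree, this is the main result of Krön [K, Theorems 4 and 5]. His proof uses:

- a fixed point theorem for cells, and recurrence via the Nash-Williams criterion;
- the resulting non-polar singularity of the Green functions at the repelling fixed point $z=1$;
- an iterated decomposition of the Green functions;
- a study of poles and cancellations on cells of every level.

Malozemov and Teplyaev [MT, Theorem 5.8] obtained the same spectral bounds for a closely related class of graphs. They use the Schur complement form of spectral decimation, a method that goes back to [RT]; see also [T] and [HSTZ]. As summarised in [CT, §2.2], their lower bound rests on the edge of the spectrum: this point lies in both the Julia set and the spectrum, and it is not an isolated eigenvalue.

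Chen and Teplyaev [CT] gave a very short argument for one family of operators on the half-line, whose spectrum is completely invariant under the decimation map. They point out that this invariance does not hold in general.

### What is new

Step 1 below is the known Schur complement identity, which we reprove. Three observations then replace the rest of the earlier proofs.

1. Although $\Sigma$ need not be invariant, $\Sigma'$ always is. So an invariance argument like that of [CT] works in full generality, and we never have to decide what happens at a point of $E$. The same lemma handles $\mathcal D$.
2. No particular point of the spectrum has to be examined. It suffices that the spectrum is infinite, which holds for every infinite, connected, locally finite graph.
3. One numerical range inequality shows that $\mathcal D$ and $\mathcal J$ are real and identifies the Fatou set.

The only substantial tool from complex dynamics in the proof is Montel's theorem: a family of meromorphic functions omitting three fixed values is normal. Krön's hypothesis of bounded degree is not needed.

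Section 2 proves (A) and (B). Section 3 derives (C) from the same lemma and a dimension count.

## 2. Proof of (A) and (B)

### Step 1. The Schur complement

Put $q=|\partial C|-1$. Then $q\ge1$, because $X_F$ has an edge. Let $k$ be the number of neighbours in $C$ of a vertex of $\partial C$. By (S), $q$ and $k$ are constants. If $v\in F$ lies in the boundary of $c(v)$ cells, then (F1) and (F2) give

$$\deg_Xv=k\,c(v),\qquad \deg_{X_F}v=q\,c(v).$$

The two weights on $F$ are proportional. By (F3), the transition operator $P_F$ of $X_F$, acting on the subspace $\ell^2(F)$ of $\ell^2(V,\deg)$, is therefore unitarily equivalent to $P$.

For distinct $v,w\in\partial C$, put

$$a(z)=\frac zk\sum_{x\in C,\ x\sim v}h(x,v|z),\qquad b(z)=\frac{qz}k\sum_{x\in C,\ x\sim v}h(x,w|z).$$

By (S), these do not depend on $C$, $v$ or $w$. They are the generating functions of an excursion from $v$ into $C$ that ends at $v$, or at another boundary vertex, respectively. Splitting off the first excursion gives $f=1+af$ and $d=b+ad$. Thus, as in [KT],

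$$f=\frac1{1-a},\qquad d=\frac b{1-a}. \tag{1}$$

Both $a$ and $b$ are $O(z^2)$ at $0$. Neither vanishes identically, since $C$ is connected. So $d$ has degree at least $2$ and has $0$ as a superattracting fixed point. Also $f$ is nonconstant, so $E\ne\emptyset$.

By (F1), on $\ell^2(F)\oplus\ell^2(V\setminus F)$ we have

$$P=\begin{pmatrix}0&B^*\\ B&Q\end{pmatrix},$$

where $Q$ is a direct sum of copies of one finite matrix, one for each cell. Extend $h(x,y|z)$ by zero when $y$ is neither in the cell of $x$ nor in its boundary. For $x,y\notin F$ and $w\in F$, the entries of $(I-zQ)^{-1}$ and $z(I-zQ)^{-1}B$ are then $h(x,y|z)$ and $h(x,w|z)$. Hence, for $z\in\mathbb C$, the operator $I-zQ$ is invertible exactly when no function $h$ has a pole at $z$.

For such $z$, the Schur complement of $I-zQ$ in $I-zP$ is

$$M(z):=I-z^2B^*(I-zQ)^{-1}B=(1-a(z))\,I-b(z)\,P_F. \tag{2}$$

To check this, note that the $(v,w)$ entry of $z^2B^*(I-zQ)^{-1}B$ is

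$$\frac z{k\,c(v)}\sum_{x\sim v}h(x,w|z).$$

If $w=v$, each of the $c(v)$ cells at $v$ contributes $a/c(v)$. If $w$ is adjacent to $v$ in $X_F$, exactly one cell contributes, and it gives $b/(q\,c(v))$. Otherwise the entry is $0$. This proves (2).

By block elimination, $I-zP$ is invertible if and only if $M(z)$ is. In that case $M(z)^{-1}$ is the $F\times F$ block of $(I-zP)^{-1}$.

If $z\in\mathbb C\setminus E$, then $a(z)$ and $b(z)$ are finite and $a(z)\ne1$. So (1) and (2) give $M(z)=f(z)^{-1}(I-d(z)P_F)$, and therefore

$$\text{for }z\in\mathbb C\setminus E:\qquad d(z)\in\mathbb C,\quad\text{and}\quad z\in\Sigma\iff d(z)\in\Sigma. \tag{3}$$

### Step 2. The numerical range

Let $W$ be the closure of $\{\langle Pg,g\rangle:\|g\|=1\}$. It is an interval in $[-1,1]$, and it is nondegenerate because $P$ is not scalar. It contains $0$ because $X$ has no loops. Put

$$\Omega=\{z\in\mathbb C:\ 1-zt\ne0\text{ for all }t\in W\}.$$

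This open set contains $\mathbb C\setminus L$, so it is connected and dense in $\overline{\mathbb C}$. Its complement is infinite.

**Lemma 1.** *We have $\Omega\cap E=\emptyset$ and $d(\Omega)\subset\Omega$. Consequently $\mathcal D\subset L$.*

*Proof.* Let $z\in\Omega$ and $\varepsilon=\min_{t\in W}|1-zt|>0$. Since $Q$ is a compression of $P$, its spectrum lies in $W$. So $I-zQ$ is invertible, and no function $h$ has a pole at $z$.

Given a unit vector $u\in\ell^2(F)$, put $g=(u,\ z(I-zQ)^{-1}Bu)$. Then $(I-zP)g=(M(z)u,\,0)$, so by (2),

$$\bigl|1-a(z)-b(z)\langle P_Fu,u\rangle\bigr|=\bigl|\langle(I-zP)g,g\rangle\bigr|\ \ge\ \varepsilon\|g\|^2\ \ge\ \varepsilon .$$

The numbers $\langle P_Fu,u\rangle$ are dense in $W$, because $P_F$ is unitarily equivalent to $P$. Hence $1-a(z)-b(z)t\ne0$ for all $t\in W$.

Taking $t=0$ shows that $f(z)$ is finite, so $z\notin E$. Dividing by $1-a(z)$ shows that $d(z)\in\Omega$. Thus no orbit starting in $\Omega$ meets $E$, which gives $\mathcal D\subset L$. ∎

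**Proof of (A).** By Lemma 1 and Montel's theorem, the Fatou set contains $\Omega$. It is connected, because $\Omega$ is connected and dense. Every limit function of $(d^n)$ on the Fatou set vanishes near $0$, hence identically. Conversely, an attracting basin always lies in the Fatou set. So

$$z\notin\mathcal J\iff d^n(z)\to0. \tag{4}$$

The statement about exceptional points follows from this claim:

$$\text{if $Z$ is finite and nonempty and }d^{-1}(Z)\subset Z,\text{ then }Z=\{0\}. \tag{5}$$

Indeed, the fibres over the points of $Z$ are $|Z|$ disjoint nonempty subsets of $Z$. So each fibre is a single point, and $d$ permutes $Z$. Since $\deg d\ge2$, every point of $Z$ is critical. Thus $Z$ consists of superattracting cycles and lies in the Fatou set. By (4), $Z=\{0\}$. ∎

### Step 3. Almost invariant sets

**Lemma 2.** *Let $T\subset L$ be infinite. If $d^{-1}(T)\setminus T$ is finite, then $\mathcal J\subset T'$. If $T\setminus d^{-1}(T)$ is finite, then $T'\subset\mathcal J$.*

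*Proof.* The set $T'$ is a nonempty compact subset of $L$. Since $d$ is continuous, open and finite-to-one, $(d^{-1}(T))'=d^{-1}(T')$. Finite sets do not affect accumulation points.

The first hypothesis therefore gives $d^{-1}(T')\subset T'$. By (5), $T'$ is infinite. The open set $\overline{\mathbb C}\setminus T'$ is mapped into itself, so it lies in the Fatou set by Montel's theorem.

The second hypothesis gives $d(T')\subset T'\subset L$. No orbit in $T'$ tends to $0$, so $T'\subset\mathcal J$ by (4). ∎

### Step 4. Proof of (B)

*The set $\Sigma$.* Fix $o\in V$. The function $P^n\delta_o$ is positive on the nonempty sphere of radius $n$ about $o$, and all $P^m\delta_o$ with $m<n$ vanish there. Hence

$$\text{the vectors }P^n\delta_o\quad(n\ge0)\text{ are linearly independent.} \tag{6}$$

(This is the classical argument that bounds the diameter of a graph by its number of eigenvalues.) A self-adjoint operator with finite spectrum is annihilated by a nonzero polynomial, so $\Sigma$ is infinite. By (3) and Lemma 2, $\Sigma'=\mathcal J$. In particular $\mathcal J\subset\Sigma$.

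*The set $\mathcal D$.* We have $\emptyset\ne\mathcal D\subset L$ and $\mathcal D=E\cup d^{-1}(\mathcal D)$. So $\mathcal D$ is infinite by (5), and $\mathcal D'=\mathcal J$ by Lemma 2. Thus $\mathcal J\cup\mathcal D=\overline{\mathcal D}\subset L$.

*The points of $\Sigma\setminus\mathcal J$.* Such a point $z_0$ is isolated in $\Sigma$, so $z_0\ne\infty$ by the definition of $\Sigma$. If its orbit avoided $E$, the orbit would stay in $\Sigma\subset L$ by (3), contradicting (4). So $z_0\in\mathcal D$.

Moreover, $1/z_0$ is an isolated point of $\operatorname{spec}P$. Let $\Pi\ne0$ be its spectral projection. Then $(I-zP)^{-1}-(1-z/z_0)^{-1}\Pi$ is holomorphic near $z_0$. Any nonzero entry of $\Pi$ gives a Green function with a pole at $z_0$.

*The inclusion $\mathcal S\subset\Sigma$.* The function $(I-zP)^{-1}$ is holomorphic off $\Sigma$. This includes $z=\infty$ when $\infty\notin\Sigma$: with $\lambda=1/z$ the function equals $\lambda(\lambda-P)^{-1}$, and the resolvent then has at most a simple pole at $\lambda=0$.

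This proves (B). ∎

## 3. Proof of (C)

It remains to show that $\mathcal J\subset\mathcal S$. General spectral theory shows only that $\mathcal S$ is dense in $\Sigma$, so we first reduce to finitely many Green functions. We regard Green functions as elements of the field of meromorphic functions on $\mathbb C\setminus L$.

**Lemma 3.** *The Green functions span a finite-dimensional vector space over the field $\mathbb C(z)$ of rational functions.*

*Proof.* Let $A\subset V$ be finite and let $y\in A$. Consider the equations

$$G(x,y|z)=\delta_{xy}+z\sum_{x'}p(x,x')\,G(x',y|z)\qquad(x\in A).$$

They can be solved over $\mathbb C(z)$ for the unknowns $G(x,y|\cdot)$, $x\in A$, because the determinant equals $1$ at $z=0$. So these functions lie in the span of $1$ and the $G(v,y|\cdot)$ with $v\in\partial A$.

By reversibility, $G(v,y|\cdot)$ is a constant multiple of $G(y,v|\cdot)$, and the same argument applies again. Thus all $G(x,y|\cdot)$ with $x,y\in A$ lie in the span of $1$ and the $G(v,w|\cdot)$ with $v,w\in\partial A$. This span has dimension at most $1+|\partial A|^2$.

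It therefore suffices to find finite sets that contain arbitrarily large balls $B(o,r)$ and have boundaries of bounded size. Let $A^+$ be the finite set consisting of $\psi(A)$ and all cells adjacent to it. By (F1), a vertex of $\partial A^+$ lies in the boundary of one of these cells and not in $\psi(A)$. Hence

$$\partial A^+\subset\psi(\partial A),\qquad\text{so}\qquad|\partial A^+|\le|\partial A| .$$

Successive visits of a path to $F$ are at least two steps apart, and they occur at vertices that are equal or adjacent in $X_F$. So $\operatorname{dist}(\psi x,\psi y)\ge2\operatorname{dist}(x,y)$.

Now suppose that $A\supset B(o,r)$ with $r>\operatorname{dist}(o,\psi o)$. Then $\partial A^+$ is at distance more than $2r$ from $\psi o\in A^+$. Hence $A^+\supset B(\psi o,2r)\supset B(o,r+1)$. Iterating $A\mapsto A^+$ gives the required sets. ∎

Choose Green functions $G_1,\dots,G_m$ that span this space. Let $T\subset\mathcal S$ be the union of their sets of singularities. Then $T$ is closed, and

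$$\text{each Green function has only finitely many singularities outside }T. \tag{7}$$

We check that the first part of Lemma 2 applies to $T$.

*The set $T$ is infinite.* We have

$$\lambda^{-1}G(o,o|1/\lambda)=\int\frac{\mu(dt)}{\lambda-t},$$

where $\mu$ is the spectral measure of $\delta_o/\|\delta_o\|$. By Stieltjes inversion, $\mu$ vanishes on every open interval across which this function extends holomorphically. If $T$ were finite, $\mu$ would have finite support by (7). A nonzero polynomial in $P$ would then annihilate $\delta_o$, contradicting (6).

*The set $d^{-1}(T)\setminus T$ is finite.* Taking entries of $M(z)^{-1}=f(z)(I-d(z)P_F)^{-1}$ gives Krön's functional equation

$$G(\psi x,\psi y|z)=f(z)\,G(x,y|d(z))\qquad(z\in\Omega). \tag{8}$$

Let $z_0\in\mathbb C\setminus E$ be a noncritical point of $d$. Then $f(z_0)\ne0,\infty$, and $d$ has a local inverse $\eta$ with $\eta(d(z_0))=z_0$. Since $d$ has real coefficients, $\eta$ sends nonreal points to nonreal points.

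If $H$ is a holomorphic extension of $G(\psi x,\psi y|\cdot)$ near $z_0$, then by (8), $(H/f)\circ\eta$ is a holomorphic extension of $G(x,y|\cdot)$ near $d(z_0)$. So all but finitely many preimages of the singularities of $G(x,y|\cdot)$ are singularities of $G(\psi x,\psi y|\cdot)$. By (7), all but finitely many of these lie in $T$. Applying this to $G_1,\dots,G_m$ proves the claim.

Lemma 2 now gives $\mathcal J\subset T'\subset T\subset\mathcal S$. Together with (B), this proves (C). ∎

## 4. Complements

### Interval or Cantor set

The two remaining theorems of [K], Theorems 6 and 7, follow quickly. We use two standard facts about a rational map of degree at least $2$ [M, Corollaries 4.14 and 14.2]. Its Julia set has no isolated points, and every nonempty relatively open subset of the Julia set is mapped onto the whole Julia set by some iterate.

If $\mathcal J\subset L$ contains an open interval, then $\mathcal J$ is a continuous image of that interval. So it is itself an interval of $\mathbb R\cup\{\infty\}$. Otherwise $\mathcal J$ is a Cantor set.

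In the Cantor case, $\Sigma\subset\mathcal J\cup\mathcal D$ contains no interval, so $U\setminus\Sigma$ is connected for every open disc $U$. A continuation of a Green function from one half-plane then agrees automatically with the Green function on the other. So in this case (C) also holds when singularities are defined by one-sided continuation.

In the course of his proofs, Krön also asserts that every individual Green function is singular at every point of $\mathcal J$. This is not part of his theorem statements, and we neither use nor prove it.

### The convention at infinity is necessary

Suppose that $0$ is an isolated point of $\operatorname{spec}P$. By (B), $\infty\notin\mathcal J\cup\mathcal S$. So the equality $\Sigma=\mathcal J\cup\mathcal S$ would fail if $1/0$ were counted in $\Sigma$. Our convention therefore changes the statement of [K] only in cases where its literal reading is false.

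This case does occur, and the upper bound can then fail at $\infty$ too. Let $X_0$ be a single edge with an endpoint $o$. Obtain $X_{n+1}$ from $X_n$ by subdividing every edge once and attaching two leaves to each new midpoint. Identify $X_0$ with the edge of $X_1$ at $o$, keeping $o$ fixed. This embeds each $X_n$ in $X_{n+1}$.

The union is a symmetrically self-similar tree with degrees at most $4$. Its cell graph is a star with four leaves, two of which form the boundary. One computes

$$a=b=\frac{z^2}{4-2z^2},\qquad f=\frac{4-2z^2}{4-3z^2},\qquad d=\frac{z^2}{4-3z^2}.$$

Each function $h$ is a polynomial of degree at most $2$ divided by $2-z^2$. So $\infty\notin E$. Also $d(\infty)=-1/3\in\Omega$, and hence $\infty\notin\mathcal J\cup\mathcal D$. Yet $0$ is an eigenvalue of $P$: take the function equal to $1$ and $-1$ on the two interior leaves of one cell and to $0$ elsewhere.
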